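\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Pre-freezing from the Cameron--Martin formula\\ and Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Wong's theorem on the annealed multifractal exponents of the Gibbs measure of a log-correlated Gaussian field, in every dimension and at every temperature. The tools are the Cameron--Martin formula, Jensen's inequality and the rotation invariance of a pair of independent Gaussian fields. We use no multiplicative chaos theory, no Gaussian comparison inequality and no estimate on the supremum of the field.
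\end{abstract}

\section{Introduction}

Let $D=[-1,1]^d$. For $\epsilon\in(0,1]$ let $X=X_\epsilon$ be a centred Gaussian field on $D$ whose covariance $K=K_\epsilon$ is continuous and satisfies
\begin{equation}\label{K}
\bigl|K(x,y)+\log(|x-y|+\epsilon)\bigr|\le C_0\qquad(x,y\in D),
\end{equation}
with $C_0$ independent of $\epsilon$. We take a jointly measurable version of $X$. For $\beta\in\mathbb R$ and real $q>1$ put
\[
Z(\beta)=\int_D e^{\beta X(x)}\,dx,\qquad R(\beta)=\frac{Z(q\beta)}{Z(\beta)^q}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{W}}]
The limit $\tilde\eta_q=\lim_{\epsilon\to0}\log\E R(\beta)/\log\epsilon$ exists, and
\[
\tilde\eta_q=
\begin{cases}
-\frac{\beta^2q^2}{2}+\frac{\beta^2q}{2}, & 0\le\beta^2<\frac{2d}{2q-1},\\[3pt]
\frac{(2d-\beta^2)^2}{8\beta^2}-d(q-1), & \frac{2d}{2q-1}\le\beta^2<2d,\\[3pt]
-d(q-1), & \beta^2\ge 2d.
\end{cases}
\]
\end{theorem}

\paragraph{Previous work.}
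Fyodorov \cite{F} predicted the transition at $\beta^2=2d/(2q-1)$ for $d=1$ and named it pre-freezing. The theorem is due to Wong \cite{W}, whose proof is the only one I know. It establishes six bounds, two in each regime. Besides the Cameron--Martin formula, it uses:
\begin{itemize}
\item fractional moments of singular chaos integrals, estimated by rescaling and Kahane's convexity inequality;
\item the convergence and the negative moments of subcritical Gaussian multiplicative chaos, quoted from Robert and Vargas \cite{RV};
\item a discretisation estimate, based on Slepian's lemma and the concentration of Gaussian suprema;
\item a reverse H\"older inequality, with three parameters to be tuned.
\end{itemize}
There are now other proofs of the negative moment input. Garban, Holden, Sep\'ulveda and Sun \cite{GHSS} use a change of measure, the FKG and Kahane inequalities, and a bootstrap based on the Markov property of the free field. Liu and Xie \cite{LX} use a Gaussian convexity theorem and Ehrhard's inequality. These results do not address the other three items. For branching Brownian motion, a related transition of the mean overlap distribution is studied in \cite{CP}.

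\paragraph{What is new.}
The contribution is the proof, which needs none of the four items above. There are four simplifications.
\begin{enumerate}
\item A bound on an expected logarithm (Lemma~\ref{log}) replaces the fractional moments and the reverse H\"older argument. It follows from Jensen's inequality once local averages of the field are subtracted.
\item The same bound yields the negative moment estimate (Lemma~\ref{neg}), with no bootstrap. We obtain this estimate only up to a factor $\epsilon^{o(1)}$, which is all the theorem requires.
\item Jensen's inequality on a single box of size $\epsilon$ replaces the discretisation.
\item The lower bound on $\E R$ in the frozen phase follows from monotonicity in $\beta$.
\end{enumerate}
The proof also avoids two steps of \cite{W} that need repair as written; see Section~\ref{remarks}.

Several ideas are borrowed. Tilting the field at a point goes back to Kahane and Peyri\`ere \cite{KP}. The strength of the tilt and the decomposition into scales around the point are as in \cite{W}. Using separated regions to improve negative moments is a standard device; see for example \cite{GHSS}. The rotation in Lemma~\ref{neg} is the Maurey--Pisier proof of Gaussian concentration \cite{P}, and we write it out in full.

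\section{Notation}

The case $\beta=0$ is trivial, and $-X$ has the same law as $X$, so assume $\beta>0$. Write
\[
L=\log(1/\epsilon),\qquad Z=Z(\beta),\qquad m(u)=e^{\beta X(u)}/Z,\qquad R=R(\beta)=\int_D m(u)^q\,du .
\]
Constants $C$ and error terms $O(\cdot)$, $o(\cdot)$ refer to $L\to\infty$. They are uniform in all points of $D$ and in the scale index $k$ below. By \eqref{K}, $K(x,x)=L+O(1)$ and $-C\le K\le L+C$.

Let $p_*=\frac12+\frac d{\beta^2}$, and let $p$ be the point of $[1,q]$ nearest to $p_*$. The three regimes of the theorem correspond to $p=q$, $p=p_*$ and $p=1$. Substituting these values shows that the theorem is the single statement
\begin{equation}\label{goal}
\log\E R=\phi L+o(L),\qquad\text{where}\quad \phi=d(q-p)+\tfrac12\beta^2p(p-1).
\end{equation}

Let $Y$ be a centred variable that is jointly Gaussian with $X$, and let $h(x)=\Cov(Y,X(x))$. For a positive functional $F$, the Cameron--Martin formula states that
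\begin{equation}\label{CM}
\E\bigl[e^YF(X)\bigr]=e^{\frac12\Var Y}\,\E F(X+h).
\end{equation}
By Jensen's inequality it implies
\begin{equation}\label{CMJ}
\log\E\bigl[e^YF(X)\bigr]\ge\tfrac12\Var Y+\E\log F(X+h).
\end{equation}
For fixed $\epsilon$ we have $\E\int_De^{c|X(x)|}dx<\infty$ for every $c$. This justifies the differentiations under the integral sign below. With Jensen's inequality, it also shows that all our partition functions have finite moments of every real order.

\section{The lower bound on $\E R$}

Fix $u\in D$. For integers $0\le k\le n:=\lfloor L\rfloor$ define
\[
B_k=\{x\in D:\ \|x-u\|_\infty\le 2e^{-k}\},\qquad G_k=\frac1{|B_k|}\int_{B_k}X(y)\,dy .
\]
Then $B_0=D$ and $e^{-dk}\le|B_k|\le Ce^{-dk}$. Let $x\in B_k$. By \eqref{K}, $K(x,y)\ge k-C$ for all $y\in B_k$, and for $t>0$ the proportion of $y\in B_k$ with $K(x,y)>k+t$ is at most $Ce^{-dt}$. Averaging over $y$ gives $\Cov(X(x),G_k)=k+O(1)$. Hence
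\begin{equation}\label{var}
\Var G_k=k+O(1),\qquad \Var\bigl(X(x)-G_k\bigr)=L-k+O(1)\quad(x\in B_k).
\end{equation}

Shifting $X$ by $a\beta K(u,\cdot)$ turns $Z$ into
\[
Z_{u,a}=\int_D e^{\beta X(x)+a\beta^2K(u,x)}\,dx .
\]

\begin{lemma}\label{log}
If $0\le a\le p_*$, then $\E\log Z_{u,a}\le\frac12\beta^2L+o(L)$, uniformly in $u\in D$.
\end{lemma}

\begin{proof}
If $k\le n$ is the largest index with $x\in B_k$, then $K(u,x)\le k+C$. Therefore
\[
Z_{u,a}\le C\,e^{\beta\max_kG_k}\,S,\qquad
S=\sum_{k=0}^n e^{a\beta^2k}\int_{B_k}e^{\beta(X(x)-G_k)}\,dx .
\]
By \eqref{var}, $\E\max_kG_k\le(\sum_k\E G_k^4)^{1/4}=O(L^{3/4})$. By \eqref{var} again, and since $a\beta^2\le d+\beta^2/2$,
\[
\E S\le C\sum_{k=0}^n e^{a\beta^2k-dk+\beta^2(L-k)/2}\le C(n+1)\,e^{\beta^2L/2}.
\]
Now use $\E\log S\le\log\E S$.
\end{proof}

Suppose first that $\beta^2\le2d$, so that $p=\min(q,p_*)$. Apply \eqref{CMJ} with $Y=p\beta X(u)$ and $F=e^{(q-p)\beta X(u)}Z^{-q}$, and then Lemma~\ref{log}:
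\begin{align*}
\log\E\, m(u)^q
&\ge\beta^2\bigl(\tfrac12p^2+(q-p)p\bigr)K(u,u)-q\,\E\log Z_{u,p}\\
&\ge\Bigl(\tfrac12\beta^2p(p-1)+(q-p)\,\beta^2(p-\tfrac12)\Bigr)L-o(L).
\end{align*}
The coefficient of $L$ equals $\phi$, because either $p=q$ or $\beta^2(p-\frac12)=d$. Integrating over $u$ gives $\log\E R\ge\phi L-o(L)$.

Now suppose that $\beta^2>2d$. The function $f(\beta)=\log Z(\beta)$ is convex, so for $\beta\geq0$
\[
(\log R)'(\beta)=q\bigl(f'(q\beta)-f'(\beta)\bigr)\ge0 .
\]
By the case just proved, $\log\E R(\beta)\ge\log\E R(\sqrt{2d})\ge d(q-1)L-o(L)$. This proves the lower bound in \eqref{goal} for every $\beta$.

\section{The upper bound on $\E R$}

\begin{lemma}\label{neg}
If $\beta^2\le2d$, then $\log\E Z^{-p}\le-\frac12p\beta^2L+o(L)$.
\end{lemma}

\begin{proof}
Fix an integer $N>p$ and disjoint closed cubes $A_1,\dots,A_N\subset D$ of positive volume, independent of $\epsilon$. In this proof constants may depend on these choices. For $i\ne j$ we have $K=O(1)$ on $A_i\times A_j$. Put
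\[
\theta=\frac pN<1,\qquad Z_i=\int_{A_i}e^{\beta X(x)}\,dx,\qquad H=H(X)=\theta\sum_{i=1}^N\log Z_i .
\]
Since $Z_i\le Z$, we have $Z^{-p}\le e^{-H}$. We bound $\E e^H$ from below and $\E e^H\,\E e^{-H}$ from above.

For the first bound, write
\[
\E e^H=\int_{A_1\times\dots\times A_N}\E\Bigl[e^{\beta\sum_iX(u_i)}\prod_iZ_i^{-(1-\theta)}\Bigr]\,du_1\cdots du_N .
\]
Apply \eqref{CMJ} to the integrand with $Y=\beta\sum_iX(u_i)$, which has variance $N\beta^2L+O(1)$. On $A_i$ the shift is $h=\beta K(u_i,\cdot)+O(1)$, so the shifted $Z_i$ is at most $CZ_{u_i,1}$. The assumption $\beta^2\le2d$ says that $1\le p_*$, so Lemma~\ref{log} applies with $a=1$ and gives
\begin{equation}\label{H1}
\log\E e^H\ge\tfrac12N\beta^2L-\tfrac12(1-\theta)N\beta^2L-o(L)=\tfrac12p\beta^2L-o(L).
\end{equation}

For the second bound, let $X'$ be an independent copy of $X$, and let $V_t=X\sin\frac{\pi t}2+X'\cos\frac{\pi t}2$ for $t\in[0,1]$. The $t$-derivative $\dot V_t$ is independent of $V_t$ and has the law of $\frac\pi2X$. We have
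\[
\frac d{dt}H(V_t)=\theta\beta\sum_i\int_{A_i}\dot V_t\,d\nu_i,
\]
where $\nu_i$ is the probability measure on $A_i$ with density proportional to $e^{\beta V_t}$. Conditionally on $V_t$, this derivative is a centred Gaussian variable with variance
\[
\frac{\pi^2\theta^2\beta^2}4\sum_{i,j}\iint K\,d\nu_i\,d\nu_j\le\frac{\pi^2\theta^2\beta^2}4\,(NL+C).
\]
Since $H(X)-H(X')=\int_0^1\frac d{dt}H(V_t)\,dt$, Jensen's inequality gives
\begin{equation}\label{H2}
\E e^H\,\E e^{-H}=\E e^{H(X)-H(X')}\le\int_0^1\E\exp\Bigl(\frac d{dt}H(V_t)\Bigr)dt\le C\exp\Bigl(\frac{\pi^2p^2\beta^2}{8N}L\Bigr).
\end{equation}
By \eqref{H1} and \eqref{H2},
\[
\limsup_{L\to\infty}\frac{\log\E Z^{-p}}L\le-\frac{p\beta^2}2+\frac{\pi^2p^2\beta^2}{8N}.
\]
Let $N\to\infty$.
\end{proof}

We now finish the proof of the theorem. Let $\beta>0$ be arbitrary and fix $u\in D$. Jensen's inequality on the smallest box $B_n$ gives $Z\ge|B_n|e^{\beta G_n}\ge e^{-dL+\beta G_n}$. Hence
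\[
m(u)^{q}\le e^{d(q-p)L}\,e^{Y}m(u)^p,\qquad Y=(q-p)\beta\bigl(X(u)-G_n\bigr).
\]
By \eqref{var}, $\Var Y=O(1)$. The shift $h(x)=\Cov(Y,X(x))$ is also $O(1)$, because \eqref{K} gives
\[
|K(u,x)-K(y,x)|\le |u-y|/\epsilon+2C_0=O(1)\qquad(y\in B_n,\ x\in D).
\]
A bounded shift changes $m(u)$ by a bounded factor. So \eqref{CM} yields
\begin{equation}\label{cap}
\E\,m(u)^q\le Ce^{d(q-p)L}\,\E\,m(u)^p .
\end{equation}

If $\beta^2\ge2d$, then $p=1$. Since $\int_Dm=1$, integrating \eqref{cap} gives $\E R\le Ce^{d(q-1)L}=Ce^{\phi L}$.

If $\beta^2<2d$, use \eqref{CM} with $Y=p\beta X(u)$, then $K\ge-C$, and then Lemma~\ref{neg}:
\[
\E\,m(u)^p=e^{\frac12p^2\beta^2K(u,u)}\,\E Z_{u,p}^{-p}\le Ce^{\frac12p^2\beta^2L}\,\E Z^{-p}\le e^{\frac12\beta^2p(p-1)L+o(L)} .
\]
Inserting this in \eqref{cap} and integrating over $u$ gives $\log\E R\le\phi L+o(L)$. This proves \eqref{goal}, and with it the theorem. \qed

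\section{Remarks}\label{remarks}

These remarks are not needed for the proof.

\paragraph{Regularity below scale $\epsilon$.}
The discretisation estimate \cite[Lemma 2.4]{W} bounds exponential moments of the oscillation of $X_\epsilon$ on boxes of size $\epsilon$. Such a bound requires more regularity than \eqref{K} provides. To see this, let $\xi$ be an independent centred Gaussian field with covariance $e^{-|x-y|^2}$, and add $\xi(\cdot/r_\epsilon)$ to $X_\epsilon$. The covariance remains continuous, and \eqref{K} holds with $C_0+1$. But the expected oscillation on a box can be made arbitrarily large by taking $r_\epsilon$ small. Our proof uses averages in place of suprema, so it covers every field allowed by the statement of the theorem.

\paragraph{The frozen phase.}
In the choice of parameters in \cite[Section 3.3.2]{W}, where $1/\gamma+1/\delta=1$, the quantity $\gamma^2/(1-\gamma)+\gamma$ is replaced by $\delta$, whereas it equals $-\delta$. The monotonicity of $R$ makes that computation unnecessary.

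\paragraph{Other spaces.}
We used the geometry of $D$ only through the volumes of balls and the existence of $N$ separated sets of positive volume. The same proof therefore works for any real $d>0$ on a compact metric space with a measure for which balls of radius $r\le\operatorname{diam}D$ have mass comparable to $r^d$. Take $B_k$ to be the closed ball of radius $e^{-k}\operatorname{diam}D$ about $u$, and take the $A_i$ to be disjoint closed balls. Only the constants change.

\end{document}
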